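\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Pl}{\mathbb{P}^1}
\newcommand{\Oo}{\mathcal{O}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Thm}{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}

\begin{document}

\title[Covers and Automorphisms of Mumford Curves]
{\bf Covers and Automorphisms of Mumford Curves by Elementary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bradley's virtual Riemann Existence Theorem, and his theorem that each finite
group is the full automorphism group of some Mumford curve, are given short
proofs by computing with M\"obius transformations. The first is obtained for
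base curves of any genus, the second from an explicit Schottky group which is
the whole stabiliser of its limit set.
\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers, the Riemann Existence Theorem (RET) decides by group
theory alone which lists of conjugacy classes of a finite group $G$ describe the
ramification of a $G$-cover of the projective line. Over $\Cp$, fewer lists
survive if the upper curve is required to be a Mumford curve.

\smallskip
Bradley's \emph{virtual RET} \cite[Theorem 3]{Bradley} identifies these lists as
the concatenations of those coming from \emph{regular} covers, whose uniformising
group is freely indecomposable. His argument pastes Kato's $*$-trees \cite{Kato}
and subdivides them, according to the $p$-torsion present, so that Herrlich's list
of embeddable segments \cite{Herrlich82} applies. We use instead a single
rescaling of each group, which takes no notice of torsion, and the fact that
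ramification and genus are additive in free products. The first step is Klein's
combination argument. Non-archimedean forms of it, and the reduction to
indecomposable groups, are known \cite{Herrlich80,Kato,PV}; we prove what we need
directly.

\smallskip
Bradley's principal application is that all finite groups occur as full
automorphism groups of Mumford curves \cite[Theorem 8]{Bradley}. He combines the
existence of covers with Hurwitz spaces, the openness of the Mumford locus, and a
theorem of Magaard, Shaska, Shpectorov and V\"olklein \cite{MSSV} on the generic
member of a Hurwitz family. None of these is needed. We show that for suitable
$c_i$ the transformations
$$
z\longmapsto c_i+\frac{p}{z-c_{-i}},\qquad i=1,\dots,r,
$$
freely generate the group of \emph{all} M\"obius transformations preserving their
limit set. The kernel of any surjection from this group onto $G$ then uniformises
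a curve with automorphism group $G$. This proof takes about a page and is
independent of the RET. It also yields more: the curve is explicit, $G$ acts
freely, and the characteristic plays no role.

\smallskip
Passing to normal subgroups of a group which cannot be enlarged is Greenberg's
method for Riemann surfaces \cite{Greenberg}; see also the short proof by Jones
\cite{Jones}. Our way of excluding extra symmetries is in the spirit of Frucht's
decoration of a Cayley graph \cite{Frucht}, and the triples of limit points we use
are those which define the tree of a Schottky group in \cite{Mumford,GvdP}.

\medskip
Throughout, $\Oo$ is the valuation ring of $\Cp$ and $k=\bar{\mathbb F}_p$ its
residue field. We write $\Pl$ for $\Pl(\Cp)$. Curves are smooth, projective and
connected. As in \cite{Bradley}, the projective line and Tate curves count as
Mumford curves.

\section{Discontinuous groups}

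\subsection{Uniformisation}

A \emph{limit point} of a group $N\subseteq\PGL_2(\Cp)$ is a point of the form
$\lim\gamma_nz$, with $z\in\Pl$ and pairwise distinct $\gamma_n\in N$. Let
$\Lambda=\Lambda(N)$ be the set of limit points and $\Omega=\Omega(N)$ its
complement. The group is \emph{discontinuous} if $\Omega\neq\emptyset$ and every
orbit in $\Pl$ has compact closure. We call finitely generated discontinuous
groups \emph{Kleinian}; the torsion-free ones are the \emph{Schottky groups}.
The stabiliser of $z$ in $N$ is denoted by $N_z$.

\smallskip
We take the following textbook facts for granted. Section \ref{realisation} uses
only the first three.

\begin{itemize}
\item[(U1)] Schottky groups are free, and each Kleinian group contains one with
finite index. A group and a subgroup of finite index have the same limit set, and
if one of them is Kleinian, so is the other. The limit set of a Kleinian group is
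closed \cite[Ch.~I]{GvdP}.

\item[(U2)] For a Schottky group $\Gamma$, the quotient $\Omega/\Gamma$ is a curve
whose genus is the rank of $\Gamma$, and $\Omega\to\Omega/\Gamma$ is a local
isomorphism. These quotients are the Mumford curves. The group
$\Aut(\Omega/\Gamma)$ is the normaliser of $\Gamma$ in $\PGL_2(\Cp)$ modulo
$\Gamma$ \cite{Mumford}, \cite[Ch.~III, IV, VII]{GvdP}. (In rank $0$ and $1$ this
is the usual description of the automorphisms of $\Pl$ and of a Tate curve.)

\item[(U3)] Let $B_i$, $i=\pm1,\dots,\pm r$, be disjoint closed discs in $\Cp$.
Suppose that $\gamma_{-i}=\gamma_i^{-1}$ and that $\gamma_i$ maps
$\Pl\setminus B_{-i}$ onto an open disc in $B_i$ of the same radius as $B_i$.
Then $\gamma_1,\dots,\gamma_r$ freely generate a Schottky group, and
$$
i_1i_2i_3\ldots\longmapsto\lim_{n\to\infty}\gamma_{i_1}\cdots\gamma_{i_n}(\infty)
\in B_{i_1}
$$
is a bijection from the infinite reduced words (those with $i_{n+1}\neq-i_n$ for
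all $n$) onto its limit set \cite[I.4]{GvdP}.

\item[(U4)] Let $N$ be Kleinian. If $\Lambda$ is infinite, then $N$ acts on a tree
with finite vertex stabilisers and finitely many orbits of vertices, and the ends
of this tree correspond equivariantly to the points of $\Lambda$
\cite[I.2, I.3]{GvdP}. In all cases, the genus of $\Omega/N$ is
$g(N):=\dim\Hom(N,\mathbb Q)$; see \cite[Ch.~VIII]{GvdP}, or \cite[5.6]{Kato},
where this number appears as the first Betti number of the quotient graph.
\end{itemize}

\subsection{Ramification}

Fix an embedding of $\bar{\mathbb Q}\subseteq\mathbb C$ into $\Cp$. If a group acts
faithfully on a curve and a point has a stabiliser of finite order $e>1$, then the
stabiliser is cyclic. Its generator acting on the tangent line by $\exp(2\pi i/e)$
is the \emph{monodromy} at that point. The \emph{type} of a $G$-cover is the
unordered list of the conjugacy classes of its monodromies, with one entry for
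each branch point.

For a Kleinian group $N$ put $R(N)=\{z\in\Omega\mid N_z\ne1\}$. Thus $R(N)/N$ is
the branch locus of $\Omega\to\Omega/N$.

\begin{Def}\label{marked}
Let $G$ be a finite group. A \emph{marked group} is a Kleinian group $N$ together
with a homomorphism $\rho\colon N\to G$ whose kernel is torsion-free. Its
\emph{genus} is $g(N)$. Its \emph{type} is the list of conjugacy classes in $G$ of
the images of the monodromies, with one entry for each point of $R(N)/N$. It is
\emph{regular} if $N$ is non-trivial and not a free product of two non-trivial
groups.
\end{Def}

\begin{Lemma}\label{dictionary}
There is a $G$-cover of type ${\bf C}$ of a curve of genus $g$ by a Mumford curve
if and only if there is a marked group $(N,\rho)$ of type ${\bf C}$ and genus $g$
with $\rho$ surjective.
\end{Lemma}

\begin{proof}
Given $G\subseteq\Aut(\Omega/\Gamma)$, let $N$ be its preimage in the normaliser of
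$\Gamma$. Given $(N,\rho)$, let $\Gamma=\ker\rho$. In both cases (U1) and (U2) show
that $N$ is Kleinian and that $\Omega/\Gamma\to\Omega/N$ is a $G$-cover by a
Mumford curve. The types agree because $\Omega\to\Omega/\Gamma$ is a local
isomorphism.
\end{proof}

The set $R(N)$ can be described without reference to $\Omega$. This observation is
due to Herrlich \cite[Satz 6]{Herrlich80}.

\begin{Lemma}\label{finite}
For a Kleinian group $N$, the set $R(N)$ consists of all $z\in\Pl$ for which $N_z$
is finite and non-trivial.
\end{Lemma}

\begin{proof}
A point with infinite stabiliser is a limit point by definition. It remains to see
that $N_z$ is infinite if $z\in\Lambda$ is fixed by some $\sigma\neq1$ of finite
order. If $\Lambda$ is finite, $N_z$ has finite index in the infinite group $N$.
Otherwise $\sigma$ fixes a point of the tree in (U4), and hence the ray from that
point to $z$. This ray contains infinitely many vertices $\gamma_nv$ of one orbit.
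The elements $\gamma_n^{-1}\sigma\gamma_n$ lie in the finite group $N_v$, so
infinitely many of them coincide, and the centraliser of $\sigma$ is infinite. As
it permutes the two fixed points of $\sigma$, the group $N_z$ is infinite.
\end{proof}

\section{Covers by Mumford curves}

\subsection{Free products}

We recall three properties of free products \cite[IV.1]{LS}. In
$N=N_1*\dots*N_s$, each element of finite order is conjugate into a factor. If
$\gamma N_j\gamma^{-1}\cap N_l\ne1$, then $j=l$ and $\gamma\in N_j$. Finally, by
Grushko's theorem, a finitely generated group is a free product of finitely many
freely indecomposable groups.

\begin{Prop}\label{additive}
Let $(N,\rho)$ be a marked group with $N=N_1*\dots*N_s$. Then the
$(N_j,\rho|_{N_j})$ are marked groups, their genera add up to $g(N)$, and their
types together form the type of $(N,\rho)$.
\end{Prop}

\begin{proof}
Each $N_j$ is both a subgroup and a quotient of $N$, so it is Kleinian. The genera
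add up because $\Hom(N,\mathbb Q)=\bigoplus_j\Hom(N_j,\mathbb Q)$.

Every stabiliser $N_z$ is abelian. Indeed, in a coordinate with $z=\infty$, a
commutator $\tau$ in $N_z$ is a translation. If $\tau\neq1$, then
$\tau^{p^n}\to1$ would make every point a limit point.

So if $z$ is fixed by a non-trivial element of $N_j$, then $N_z$ centralises that
element, whence $N_z=(N_j)_z$. Lemma \ref{finite} now shows that
$R(N_j)\subseteq R(N)$, with the same monodromies, and that every $N$-orbit in
$R(N)$ meets some $R(N_j)$. If $\gamma\in N$ maps a point of $R(N_j)$ into
$R(N_l)$, then $\gamma N_j\gamma^{-1}\cap N_l\neq1$, so $j=l$ and $\gamma\in N_j$.
Hence $R(N)/N=\coprod_jR(N_j)/N_j$.
\end{proof}

To construct free products, write a transformation $\gamma$ not fixing $\infty$ as
\begin{equation}\label{normalform}
\gamma(z)=a_\gamma+\frac{q_\gamma}{z-b_\gamma},\qquad
a_\gamma=\gamma(\infty),\quad b_\gamma=\gamma^{-1}(\infty).
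\end{equation}
In Ford's terminology, $|q_\gamma|^{1/2}$ is the radius of the isometric circle.

\begin{Lemma}\label{ford}
Let $N\subseteq\PGL_2(\Cp)$ satisfy $N_\infty=1$, and put
$A=\{a_\gamma\mid1\neq\gamma\in N\}$. Then $N$ is discontinuous with
$\infty\in\Omega$ if and only if $A$ is relatively compact in $\Cp$ and, for each
$\epsilon>0$, only finitely many $\gamma$ have $|q_\gamma|\ge\epsilon$.
\end{Lemma}

\begin{proof}
$\Rightarrow$. The orbit $A\cup\{\infty\}$ has compact closure, in which $\infty$
is isolated. So $A$ is relatively compact in $\Cp$. Any sequence of distinct
$\gamma$ therefore has a subsequence along which $a_\gamma\to a$ and
$b_\gamma\to b$ in $\Cp$, and along which $\gamma(b+1)$ tends to a limit point
$c\neq\infty$. Then $q_\gamma\to c-a$. If $c\neq a$, the subsequence converges to
some $\delta\in\PGL_2(\Cp)$, and $\infty=\lim\gamma(\delta^{-1}\infty)$ is a limit
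point. Hence $q_\gamma\to0$.

\smallskip
$\Leftarrow$. The orbit closure $E=\bar A\cup\{\infty\}$ is compact and invariant.
Since $\infty$ is isolated in $E$ and $N_\infty=1$, no sequence $\gamma_nz$ with
$z\in E$ and distinct $\gamma_n$ tends to $\infty$. A point $z\notin E$ has a
distance $d>0$ from $A$, and $|\gamma z-a_\gamma|\le|q_\gamma|/d\to0$. So its orbit
has compact closure as well, and gives only limit points in $\bar A$.
\end{proof}

\begin{Prop}\label{klein}
Any Kleinian groups $N_1,\dots,N_s$ have conjugates which generate a Kleinian group
equal to their free product.
\end{Prop}

\begin{proof}
The open set $\Omega(N_j)$ is uncountable, so it contains a point with trivial
stabiliser. After conjugating $N_j$, this point is $\infty$. Choose distinct
residue classes $D_j=\{|z-c_j|<1\}\subseteq\Oo$. Conjugation by
$z\mapsto c_j+p^mz$ replaces $a_\gamma$ by $c_j+p^ma_\gamma$ and $q_\gamma$ by
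$p^{2m}q_\gamma$. By Lemma \ref{ford} we may thus assume that
$a_\gamma,b_\gamma\in D_j$ and $|q_\gamma|\le|p|$ for all
$\gamma\in N_j\setminus\{1\}$. For these $\gamma$, formula (\ref{normalform}) gives
\begin{equation}\label{contract}
|\gamma z-a_\gamma|=|q_\gamma|,\qquad|\gamma z-\gamma w|=|q_\gamma|\,|z-w|
\qquad(z,w\in\Oo\setminus D_j).
\end{equation}
In particular $\gamma(\Oo\setminus D_j)\subseteq D_j$. Consider a product
$\delta=\gamma_1\cdots\gamma_n$, $n\ge1$, of non-trivial elements of the $N_j$,
with neighbours from different groups. If $\gamma_1\in N_j$, then
$\delta(\infty)\in D_j$. Hence the group $N$ generated by the $N_j$ is their free
product, $N_\infty=1$, and the set $A$ of Lemma \ref{ford} lies in $\Oo$. We verify
the two conditions of that lemma.

The identity $q_{\alpha\beta}=-q_\alpha q_\beta/(a_\beta-b_\alpha)^2$ gives
$|q_\delta|=|q_{\gamma_1}|\cdots|q_{\gamma_n}|$. So $|q_\delta|\ge\epsilon$ bounds
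$n$ and leaves only finitely many choices for each $\gamma_i$.

The set $A$ is the union of the relatively compact sets $A_j$ belonging to the
$N_j$ and of the sets $\gamma(A\setminus D_j)$ with $\gamma\in N_j\setminus\{1\}$.
Suppose that finitely many closed discs of radius $\epsilon$ cover $A$, as is the
case for $\epsilon=1$. By (\ref{contract}), each $\gamma(A\setminus D_j)$ is covered
by finitely many discs of radius $|p|\epsilon$, and all but finitely many of these
sets lie within distance $|p|\epsilon$ of $A_j$. Hence finitely many discs of
radius $|p|\epsilon$ cover $A$. By induction $A$ is totally bounded, and so
relatively compact in the complete field $\Cp$.
\end{proof}

\subsection{The existence theorem}

\begin{Thm}[Virtual RET]\label{RET}
Let $G$ be a finite group, ${\bf C}=(C_1,\dots,C_r)$ a list of non-trivial
conjugacy classes of $G$, and $g\ge0$. The following are equivalent.
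\begin{enumerate}
\item There is a $G$-cover $X\to Y$ of type ${\bf C}$, where $X$ is a Mumford curve
and $Y$ has genus $g$.
\item There are a decomposition $\{1,\dots,r\}=I_1\sqcup\dots\sqcup I_s$, with
empty parts allowed, and regular marked groups $(N_j,\rho_j)$ of types
$(C_i)_{i\in I_j}$, whose genera add up to $g$ and whose images $\rho_j(N_j)$
generate $G$.
\end{enumerate}
If $g=0$, then each $I_j$ has at least two elements.
\end{Thm}

\begin{proof}
$(1)\Rightarrow(2)$. Take $(N,\rho)$ from Lemma \ref{dictionary}, write $N$ as a
free product of indecomposable groups, and apply Proposition \ref{additive}.

\smallskip
$(2)\Rightarrow(1)$. Conjugating a marked group changes neither its type nor its
genus. By Proposition \ref{klein} we may therefore assume that $N=N_1*\dots*N_s$ is
Kleinian. The $\rho_j$ define a surjection $\rho\colon N\to G$. Its kernel is
torsion-free, since torsion elements are conjugate into the factors. Now apply
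Proposition \ref{additive} and Lemma \ref{dictionary}.

\smallskip
If $g=0$, then $g(N_j)=0$, so the non-trivial group $N_j$ is not free, and
$\ker\rho_j\neq N_j$. Thus $\Omega(N_j)/\ker\rho_j\to\Pl$ has degree greater than
one. By the Riemann--Hurwitz formula it has at least two branch points.
\end{proof}

\begin{Rem}
The case $g=0$ is \cite[Theorem 3]{Bradley}. Definition \ref{marked} spells out
what it means there for a tuple of classes to give rise to a regular cover. That
the images generate $G$ is tacit in \cite{Bradley}, but necessary: if
$G=\langle x\rangle$ has order $4$, then $(x^2,x^2)$ is the type of a regular marked
group of genus $0$ but of no $G$-cover of $\Pl$. The inner structure of regular
covers, which is the subject of \cite[Theorem 4]{Bradley}, is neither used nor
reproved here.
\end{Rem}

For $g=0$, the next statement is the RET of Mumford type
\cite[Theorem 2]{Bradley}.

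\begin{Cor}
Let the finite group $G$ be generated by $h_1,\dots,h_g$ and non-trivial elements
$x_1,\dots,x_r$. Suppose that the $x_i$ can be grouped into pairs and triples, each
with product $1$, such that the orders in each triple satisfy
$1/e+1/e'+1/e''>1$. Then some curve of genus $g$ has a $G$-cover by a Mumford curve
whose type is the list of the classes of the $x_i$.
\end{Cor}

\begin{proof}
By the classical RET, each pair or triple gives a Galois cover of $\Pl$ of the
corresponding type, whose group is the one it generates. By the Riemann--Hurwitz
formula the upper curve is $\Pl$, so we obtain a finite marked group of that type.
For each $h_l$, mark the group generated by $z\mapsto pz$ by sending this generator
to $h_l$; it has genus $1$ and empty type. All these marked groups are regular, and
Theorem \ref{RET} applies.
\end{proof}

The inequality says that the triple consists of the monodromies of a finite group
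of M\"obius transformations, and this is how the condition on triples in
\cite{Bradley} must be read. For instance, $(x,x,x)$ with $x$ of order $3$ belongs
to the elliptic curve with $j=0$, which is not a Tate curve.

\section{Realisation of groups}\label{realisation}

\subsection{A limit set without extra symmetries}

Fix $r\ge3$. Let $S\subseteq k$ consist of $2r-1$ elements of a finite field $F$
and one element $\xi$ of degree $3$ over $F$.

\begin{Lemma}\label{asymmetric}
Only the identity of $\PGL_2(k)$ maps $S$ onto itself.
\end{Lemma}

\begin{proof}
Such a transformation maps at least three points of $F$ into $F$, so it is defined
over $F$. Hence it fixes $\xi$, the only point of $S$ outside $F$. But the fixed
points of a non-trivial element of $\PGL_2(F)$ have degree at most $2$ over $F$.
\end{proof}

Lift the points of $S$ to elements $c_{\pm1},\dots,c_{\pm r}$ of $\Oo$, and put
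$$
\gamma_i(z)=c_i+\frac{p}{z-c_{-i}},\qquad i=\pm1,\dots,\pm r.
$$
Then (U3) applies with $B_i=\{|z-c_i|\le|p|^{1/2}\}$, so the $\gamma_i$ generate a
Schottky group $\Gamma$ of rank $r$. We identify its limit set $\Lambda$ with the
set of infinite reduced words, on which $\Gamma$ acts by concatenation and
cancellation. A word beginning with $i$ has the same reduction as $c_i$. Moreover,
$\gamma_i$ multiplies the distance between two words not beginning with $-i$ by
$|p|$. Hence, for distinct $x,y\in\Lambda$,
\begin{equation}\label{metric}
|x-y|=|p|^n,\quad\text{where $n$ is the length of their longest common prefix.}
\end{equation}

\begin{Prop}\label{rigid}
The group $H=\{\alpha\in\PGL_2(\Cp)\mid\alpha\Lambda=\Lambda\}$ equals $\Gamma$.
\end{Prop}

\begin{proof}
Call a triple in $\Lambda$ \emph{spread} if its three first letters, or
equivalently its three reductions, are distinct. The cross-ratio map taking a
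spread triple to $(0,1,\infty)$ lies in $\PGL_2(\Oo)$. So an element of $H$ which
takes some spread triple to a spread triple lies in $H_0:=H\cap\PGL_2(\Oo)$. We
show that $H=\Gamma H_0$ and that $H_0=1$.

\smallskip
Any three distinct words $x,y,z$ are made spread by an element of $\Gamma$. Indeed,
let $w$ be the longest prefix shared by two of them, say by $x$ and $y$, and apply
$w^{-1}$. If $z$ also begins with $w$, the result is spread by maximality of $w$.
If not, $w^{-1}z$ begins with the inverse of the last letter of $w$, whereas
$w^{-1}x$ and $w^{-1}y$ begin with two other letters. Applying this to the image of
a spread triple under $\alpha\in H$, we get $\alpha\in\Gamma H_0$.

\smallskip
Let $\beta\in H_0$. Its reduction permutes $S$, the reduction of $\Lambda$, and so
is trivial by Lemma \ref{asymmetric}. Hence $\beta$ is an isometry of $\Oo$ and
preserves the first letter of every word. We claim that
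$\beta_i:=\gamma_i^{-1}\beta\gamma_i$ again lies in $H_0$. Take a spread triple $t$
in which no word begins with $-i$. The words of $\gamma_it$ begin with $i$ and have
mutual distances $|p|$, and so the same holds for $\beta\gamma_it$. By
(\ref{metric}), deleting the letter $i$ leaves a spread triple. This triple is
$\beta_it$, which proves the claim.

Suppose now that all elements of $H_0$ preserve the first $n\ge1$ letters of every
word. Since $\beta(\gamma_iy)=\gamma_i(\beta_iy)$, they then preserve the first
$n+1$ letters. By induction $H_0$ fixes the infinite set $\Lambda$ pointwise, and
so $H_0=1$.
\end{proof}

\subsection{The full automorphism group}

\begin{Thm}\label{full}
For each finite group $G$ there is a Mumford curve $X$ over $\Cp$ with
$\Aut X\cong G$. If $G$ can be generated by $r\ge3$ elements, then $X$ can be chosen
of genus $1+|G|(r-1)$, with $G$ acting freely.
\end{Thm}

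\begin{proof}
Let $\Delta$ be the kernel of a surjection from the free group $\Gamma$ onto $G$.
It is a Schottky group with limit set $\Lambda$ by (U1), and it has rank
$1+|G|(r-1)$ by Schreier's formula. A transformation normalising $\Delta$ preserves
its limit set. By Proposition \ref{rigid}, the normaliser of $\Delta$ is therefore
$\Gamma$. For $X=\Omega/\Delta$, (U2) gives
$$
\Aut X=\Gamma/\Delta\cong G.
$$
The action is free because $\Gamma$ acts freely on $\Omega$.
\end{proof}

\begin{Rem}
The quotient $X/G=\Omega/\Gamma$ is one and the same curve of genus $r$ for all
groups with $r$ generators. The proof applies over any algebraically closed field
which is complete for a non-trivial non-archimedean absolute value: replace $p$ by
an element $\pi$ with $0<|\pi|<1$, and take $F=\mathbb Q$ if the residue
characteristic is zero.
\end{Rem}

\end{document}
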